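\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{mathpazo}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\proj}{proj}
\newcommand{\Pool}{\textnormal{\textsc{Pool}}}
\newcommand{\Thin}{\textnormal{\textsc{Thin}}}
\newcommand{\Fill}{\textnormal{\textsc{Fill}}}
\newcommand{\Merge}{\textnormal{\textsc{Merge}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\title{Determinant Maximization over Intersections of Matroids\\ via Recursive Eviction}
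\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Determinant maximization asks for a feasible subset $S$ of given positive semidefinite $d\times d$ matrices $A_e$ that maximizes $\det(\sum_{e\in S}A_e)$. For matrices of rank one and a single matroid constraint, $e^{O(d)}$-approximation algorithms are now known. With two matroids, or with matrices of rank two, it is NP-hard even to decide whether the optimum is nonzero.

We show that this hardness disappears once the constraints have a constant amount of slack. For $k$ arbitrary matroids and matrices of rank at most $\rho$, we give a deterministic polynomial-time $(2k\rho)^{O(d)}$-approximation that violates each matroid by a factor of $O(k^2\rho)$, independently of $d$. Without any violation, the algorithm achieves the same ratio against every design whose leverage scores are below a dimension-free constant. It also loses nothing against any random design that is feasible in expectation with slack $(2k\rho)^{O(1)}$. The algorithm is combinatorial. It recursively evicts the elements that block an improvement, as in Haxell's proof of the existence of independent transversals, and it controls the damage to each eigenvalue separately.
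\end{abstract}

\section{Introduction}

Many selection problems in statistics, geometry and economics measure a solution by a determinant. We are given positive semidefinite $d\times d$ matrices $A_e$ indexed by a finite set $U$, and we look for a feasible set $S\subseteq U$ that maximizes the determinant of
\[
A(S):=\sum_{e\in S}A_e .
\]
In the most studied case $A_e=v_ev_e^\top$ and $|S|=d$, and the objective is a squared volume.

\paragraph{Applications.}
In $D$-optimal design, $A_e$ is the information matrix of an experiment~\cite{Puk06}. Its rank is at most the number of responses measured, and each system of quotas, for instance on sites, days or treatments, is a separate matroid. For reduced edge Laplacians the objective counts spanning trees, and degree bounds place every edge in two matroids. For diagonal matrices the objective is a product of utilities, as in Nash social welfare~\cite{AOSS17}, and the rank is the number of agents who benefit from one decision.

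For rank-one matrices and one matroid, the order of the approximation ratio is settled. Brown, Laddha, Pittu, Singh and Tetali~\cite{BLPST22} obtained $d^{O(d)}$ for matroids of rank $d$ by exchanging along cycles, and~\cite{BLPS22} extended this to larger ranks. Very recently, Bansal, Li, Singh and Xu~\cite{BLSX26} and Laddha~\cite{Lad26} obtained $e^{O(d)}$. This is optimal up to the constant in the exponent unless $\mathrm{P}=\mathrm{NP}$~\cite{DEFM15}.

These algorithms stop at one matroid for a good reason: spanning $\RR^d$ is itself a matroid condition. Take an instance of three-dimensional matching with parts of size $d$. Assign to each triple the projection onto the coordinate named by its third vertex, and enforce disjointness in the first two parts by two partition matroids. The optimum is nonzero exactly when a perfect matching exists. Using projections of rank two, one matroid suffices for the same reduction. So no finite approximation ratio is possible in either setting unless $\mathrm{P}=\mathrm{NP}$.

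The natural question is then how much the constraints must be relaxed. Taking a union of greedy solutions, as for set cover, gives a violation that grows with $d$. Linhares, Olver, Swamy and Zenklusen~\cite{LOSZ20} find a basis with constant violation and optimal \emph{linear} weight, but their theorem does not bound its volume. We show that constant violation also suffices for the determinant.

\subsection{Our Results and Contributions}

We work with a \emph{$k$-matchoid}. This is a collection of matroids $\M_j=(U_j,\I_j)$, given by independence oracles, such that each element of $U$ lies in at most $k$ of the sets $U_j\subseteq U$. A set $S$ is \emph{feasible} if $S\cap U_j\in\I_j$ for all $j$. Examples are intersections of $k$ matroids, $b$-matchings in $k$-uniform hypergraphs, and independent sets in graphs of maximum degree $k$. The matrices $A_e$ are rational and have rank at most $\rho$. All logarithms are natural, and the exponents in our running times do not depend on $k$ or $\rho$.

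\begin{theorem}\label{thm:bicriteria}
A deterministic polynomial-time algorithm finds a set $S$ such that each $S\cap U_j$ is a union of $O(k^2\rho)$ independent sets of $\M_j$, and
\[
\det A(S)\ \ge\ (2k\rho)^{-O(d)}\max_{O\text{ feasible}}\det A(O).
\]
\end{theorem}

For constant $k$ and $\rho$, this is the single-matroid ratio $e^{O(d)}$ with constant violation. We are not aware of an earlier bound of this kind, even for two partition matroids and $\rho=1$.

\medskip\noindent
\textbf{Results without violation.}
We can also return a feasible set, provided that the benchmark has slack. Let $r_j(T)$ be the rank of $T\cap U_j$ in $\M_j$, and let
\[
\PP=\{x\in[0,1]^U : x(T)\le r_j(T)\text{ for all } j \text{ and all } T\subseteq U_j\}.
\]

\begin{theorem}\label{thm:feasible}
There are $C=O(k^2\rho)$ and $\alpha=(2k\rho)^{O(1)}$ for which a deterministic polynomial-time algorithm finds a feasible set $S$ with both of the following properties.
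\begin{enumerate}[label=(\alph*)]
\item Let $O$ be any random subset of $U$, and let $x_e=\Pr[e\in O]$. If $\alpha x\in\PP$, then
\[
\log\det A(S)\ \ge\ \EE\log\det A(O).
\]
If only $Cx\in\PP$, the same holds up to an additive $O(d\log(2k\rho))$.
\item If $O$ is feasible and $A_e\preceq A(O)/C$ for all $e\in O$, then $\det A(S)\ge(2k\rho)^{-O(d)}\det A(O)$.
\end{enumerate}
\end{theorem}

The random set in (a) may be arbitrarily correlated, and it need never be feasible. Part (b) is an ordinary approximation guarantee whenever no experiment of an optimal design supplies more than a $1/C$ share of the information in any direction.

Both theorems come from one relaxation. For $H\succ0$ and $x\ge0$, define
\[
g_H(e)=\log\frac{\det(H+A_e)}{\det H},\qquad
\val(x)=\inf_{H\succ0}\Big\{\log\det H+\sum_{e}x_e\,g_H(e)\Big\}.
\]
This is the Nemhauser--Wolsey bound for submodular functions~\cite{NW81}, with an arbitrary matrix $H$ in place of the base set.

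\begin{theorem}\label{thm:main}
Given an instance and $\Theta\ge0$, a deterministic algorithm runs in time polynomial in $\Theta$ and the input size and returns a feasible set $S$ such that
\[
\log\det A(S)\ \ge\ \val(x)-O(d\log(2k\rho))
\]
for every $x$ with $Cx\in\PP$ and $\val(x)\ge-\Theta$. Here $C=O(k^2\rho)$.
\end{theorem}

The slack in Theorems~\ref{thm:feasible}(a) and~\ref{thm:main} must exceed $k/2$. To see this, take $k$ copies of each of the two coordinate vectors of $\RR^2$, and forbid each pair of orthogonal vectors by a matroid of rank one. Every feasible set has determinant $0$. A uniformly random orthogonal pair has determinant $1$, and its marginals satisfy $(k/2)x\in\PP$. We do not close the gap between $k$ and $k^2$. Our absolute constants are very large, and for $k=\rho=1$ we do not improve on~\cite{BLSX26,Lad26}.

\medskip\noindent
\textbf{Technical Overview.}
An exchange cycle removes one element for each element it adds. Under $k$ matroids a new element may displace $k$ old ones, so the exchanges branch. Haxell~\cite{Hax95,Hax01} showed how slack makes such a branching process succeed, and we begin with a version of her argument.

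\paragraph{Overview of Eviction.}
Suppose that $\rho=1$ and that we only want to span $\RR^d$. Let $Z$ be a feasible set whose span misses $m$ dimensions. Because of the slack, there is a feasible \emph{pool} $X$ that covers a constant fraction of these dimensions about $kR$ times over, where $R$ is a large constant. Let $Y\subseteq Z$ be the elements that block $X$. We try to do without $Y$, and fill the dimensions missed by $Z\setminus Y$ recursively, avoiding new conflicts with $X$ and $Y$. The recursive task is easier, since it may stop when $Rm$ dimensions are still missing. After that, about $Rm$ elements of $Y$ restore the old span. Each of them excludes at most $k$ elements of the pool. So most of the pool can enter, and $m$ drops by a constant factor. The recursion ends when the allowed number of missing dimensions exceeds $d$.

For determinants, preserving the span is not enough. We instead preserve the current matrix in the semidefinite order, up to a scalar loss. The step that discards most of $Y$ becomes the following statement.

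\begin{lemma}[Thinning]\label{lem:thin}
Let $B_f\succeq0$, for $f\in Y$, be matrices of trace at most $\rho$, where $|Y|\ge32$. Let $\Pi$ be an orthogonal projection of corank at most $|Y|/64$. In polynomial time we can find a subset $Y'=\Thin(Y,\Pi)$ of $Y$ with $|Y'|\le\frac{63}{64}|Y|$ and
\[
B(Y)\preceq 2B(Y')+64\rho\,\Pi .
\]
\end{lemma}

The losses of successive recursive calls multiply. However, reducing the number of weak directions below $h$ takes only $O(\sqrt{d/h})$ calls. For constant $k$ and $\rho$, it costs a factor $\exp(O(\sqrt{d/h}))$. For $h=1$ we cannot afford this factor in all $d$ directions. We therefore run the procedure for $h=1,2,4,\ldots$, in this order. Each run repairs all but $h$ directions and does less damage than the previous run. In the end the $j$-th smallest eigenvalue is at least $\exp(-O(\sqrt{d/j}))$, and $\sum_{j\le d}\sqrt{d/j}=O(d)$.

Finally, ``weak'' must be measured against a target matrix $H$, which we do not know in advance. We treat $H$ as the dual variable in the definition of $\val$. If a pool cannot be found, the failure shows how to change $H$ so that the dual bound decreases by a constant.

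\subsection{Related Work}

\textbf{Determinant Maximization under One Matroid.}
For $d$ vectors and no further constraint, Khachiyan~\cite{Kha95} gave a $d^{O(d)}$-approximation and Nikolov~\cite{Nik15} improved it to $e^{d+o(d)}$. Estimation algorithms for matroid constraints were developed through stable and log-concave polynomials~\cite{NS16,AOV18,MNST20}. The exchange algorithms of~\cite{BLPST22,BLPS22} are the starting point of this paper. The ratio $e^{O(d)}$ was reached first for partition matroids~\cite{SV26,BX26} and then for all matroids~\cite{BLSX26,Lad26}.

\medskip\noindent
\textbf{Independent Transversals and Several Matroids.}
Aharoni and Berger~\cite{AB06} used topology to extend Haxell-type theorems from transversals to bases of a matroid. For $\rho=1$, their results give the existence of a feasible set with nonzero determinant, with slack depending only on $k$. Polynomial-time versions of Haxell's argument appear in~\cite{AKS17,Ann18,DRZ20,GH20}, and linear weights are treated in~\cite{ABZ07,GHH22}. We take the idea of geometrically growing layers of candidates and blockers from this line of work. The theorem of~\cite{LOSZ20} is the analogue of Theorem~\ref{thm:bicriteria} for linear objectives, with the better violation factor $k$.

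\medskip\noindent
\textbf{Spectral Selection.}
Lemma~\ref{lem:thin} is a one-sided selection statement, and we prove it by the barrier method of Batson, Spielman and Srivastava~\cite{BSS12}. The hypothesis of Theorem~\ref{thm:feasible}(b) is of the kind that appears in the Kadison--Singer theorem~\cite{MSS15}, which now has algorithmic proofs~\cite{EJ26,Kat26}. Those results may offer another route to our bounds for partition matroids. We do not use them.

\section{Algorithm for a Fixed Target}\label{sec:fixed}

In this section a target $H\succ0$ is fixed. Section~\ref{sec:update} explains how to choose it. By adding a free matroid if necessary, we assume that every element lies in at least one $U_j$. We use the parameters
\[
R=2^{60},\quad b=512kR,\quad K=2b,\quad \beta=\rho K,\quad
\Gamma=2^{1+64\log(40k^2)},\quad L=2^{24}\log(65\rho\Gamma).
\]
Thus $K=O(k)$ and $L=O(\log(2k\rho))$.

Write $H^{-1}=GG^\top$ with $G$ square, and set
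\[
\hat A_e=G^\top A_eG,\qquad B_e=\hat A_e(I+\hat A_e)^{-1}.
\]
Then $0\preceq B_e\preceq\hat A_e$ and $\tr B_e\le\rho$. We write $\hat A(S)$ and $B(S)$ for sums over $S$.

\begin{definition}[Obstruction]
An obstruction is a pair $(Q,m)$, where $m\ge1$ is an integer and $Q$ is symmetric with $-\frac12I\preceq Q\preceq I$, such that
\[
\log\det(I+Q)\ge\frac m4
\qquad\text{and}\qquad
\sum_e x_e\tr(QB_e)\le2k\rho Km\quad\text{for all }x\in\PP .
\]
\end{definition}

The \emph{greedy list} $T$ is built from the empty list by repeatedly appending an element that keeps $T$ feasible and, subject to this, maximizes $g_{H+A(T)}(e)$. The process stops when no element can be added. The \emph{weight} of an element of $T$ is its gain at the time it was added. Since $g_H(e)$ decreases as $H$ grows in the semidefinite order, the weights are nonincreasing. Their sum is
\[
\sigma=\log\det(H+A(T))-\log\det H .
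\]

\begin{theorem}\label{thm:fixed}
In polynomial time we can find either an obstruction or a feasible set $S$ with
\[
\log\det A(S)\ \ge\ \log\det H+\sigma/2-21Ld .
\]
\end{theorem}

\subsection{Algorithm}

The recursion carries a \emph{protected} set $P$, which contains the pools and blockers of the calls in progress. This set is usually infeasible. The following notions describe how a solution may change in its presence.

\begin{definition}[Free Sets and Successors]
A set $X$ is \emph{free over} $P$ if $r_j(P\cup X)=r_j(P)+|X\cap U_j|$ for all $j$. A set $Z'$ is a \emph{$P$-successor} of $Z$ if $Z'$ is free over every subset of $P$ over which $Z$ is free.
\end{definition}

Feasibility is the same as being free over $\emptyset$. Hence a $P$-successor of a feasible set is feasible. The successor relation is transitive. The next two lemmas are standard facts about matroids and greedy algorithms, and we prove them in Appendix~\ref{sec:omitted}.

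\begin{lemma}\label{lem:free}
The following hold for all sets $P,X,X',Y\subseteq U$.
\begin{enumerate}[label=(\alph*)]
\item If $X$ is free over $P$, then $X\cap P=\emptyset$, and every subset of $X$ is free over every subset of $P$.
\item If $X$ and $X'$ are disjoint, then $X\cup X'$ is free over $P$ if and only if $X$ is free over $P$ and $X'$ is free over $P\cup X$.
\item If $X$ is free over $P$, then a maximal subset of $X$ that is free over $P\cup Y$ omits at most $k|Y|$ elements of $X$.
\item For $x\in\PP$, the elements that are not free over $P$ have total $x$-value at most $k|P|$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:greedy}
Let $P\subseteq U$, let $e_1,\ldots,e_t\in U$, and let $w_0\ge w_1\ge\dots\ge w_{t+1}=0$. Let $g:U\to\RR$ satisfy $g\le w_0$. Suppose that, for each $0\le s\le t$, we have $g(e)\le w_{s+1}$ whenever $e$ is free over $P\cup\{e_1,\ldots,e_s\}$. Then, for all $x\in\PP$,
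\[
\sum_e x_eg(e)\le k\,(w_0|P|+w_1+\dots+w_t).
\]
\end{lemma}

Our first procedure builds a pool. Its argument $\Pi$ is an orthogonal projection onto the directions that are already covered. The eligibility test rejects elements that are large compared with their contribution to the uncovered directions.

\begin{algorithm}[H]
\caption{$\Pool(P,\Pi)$}\label{alg:pool}
\begin{algorithmic}
\State $m\gets\corank\Pi$,\quad $D\gets I-\Pi$,\quad $N\gets D+\frac md I$,\quad $Q_0\gets D$
\For{$t=1,2,\ldots$}
  \State Call $e$ eligible if it is free over $P\cup\{e_1,\ldots,e_{t-1}\}$ and $\tr(Q_{t-1}B_e)>\frac1{48}\tr(NB_e)$
  \If{no element is eligible}
     \State Halt all procedures and report $(Q_{t-1}-N/48,\ m)$
  \EndIf
  \State Let $e_t$ be an eligible element with the largest weight $w_t=\tr(Q_{t-1}B_{e_t})$
  \State $Q_t\gets\big(D+\frac1\beta D\,B(\{e_1,\ldots,e_t\})\,D\big)^{+}$ \Comment{pseudoinverse}
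  \If{$w_1+\dots+w_t\ge\beta m/2$}
     \State Return the list $X=(e_1,\ldots,e_t)$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The next two procedures call each other. \Fill{} reduces the number of uncovered directions below $h$, and \Merge{} makes room for most of a list $X$. For $M\succeq0$, we write $\proj(M)$ for an orthogonal projection $\Pi\preceq M$ whose rank is the number of eigenvalues of $M$ that are at least $1$. The spectral projection is one choice, and Appendix~\ref{sec:bits} gives a rational one.

\begin{algorithm}[H]
\caption{$\Fill(Z,P,h)$}\label{alg:fill}
\begin{algorithmic}
\State $\Pi\gets0$,\quad $\mu\gets1$
\While{$m:=\corank\Pi$ is at least $h$}
  \State $X\gets\Pool(P,\Pi)$
  \State $(Z',X')\gets\Merge(Z,P,X,m)$,\quad $Z\gets Z'\cup X'$
  \State Double $\mu$ until $\mu B(Z)$ has at most $(1-2^{-17})m$ eigenvalues smaller than $1$
  \State $\Pi\gets\proj(\mu B(Z))$
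\EndWhile
\State Return $(Z,\Pi)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{$\Merge(Z,P,X,h)$}\label{alg:merge}
\begin{algorithmic}
\State Cut $X$ into consecutive blocks $X_0,X_1,\ldots$ with $|X_i|=2^ibh$ (the last may be shorter)
\State $F\gets\emptyset$,\quad $X'\gets\emptyset$ \Comment{blockers kept, list elements accepted}
\For{each block $X_i$, in order}
  \State $P_i\gets P\cup X_0\cup\dots\cup X_i\cup F$
  \State Shrink $Z$ to a maximal subset free over $P_i$, and let $Y$ be the removed elements
  \While{$|Y|>64R\,2^ih$}
     \State $(Z,\Pi)\gets\Fill(Z,\ P_i\cup Y,\ |Y|/64)$
     \State $Y\gets\Thin(Y,\Pi)$
  \EndWhile
  \State $F\gets F\cup Y$,\quad $Y\gets\emptyset$
  \State Add to $X'$ a maximal subset of $X_i$ free over $P\cup X_0\cup\dots\cup X_{i-1}\cup Z\cup F$
\EndFor
\State Return $(Z\cup F,\ X')$
\end{algorithmic}
\end{algorithm}

At the top level we alternate between covering directions and inserting blocks of the greedy list.

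\begin{algorithm}[H]
\caption{Finding a solution for the target $H$}\label{alg:round}
\begin{algorithmic}
\State Cut the greedy list into consecutive blocks $T_0,T_1,\ldots$ of sizes $b,2b,4b,\ldots$, until it is exhausted
\State $P\gets T_0$,\quad $Z\gets\emptyset$,\quad $\ell\gets\lfloor\log_2d\rfloor$ \Comment{later blocks are empty}
\For{$i=0,\ldots,\ell$}
  \State $(Z,\Pi_i)\gets\Fill(Z,P,2^i)$
  \State Let $X=T_{i+1}$ if $i<\ell$, and let $X$ be the concatenation of $T_{\ell+1},T_{\ell+2},\ldots$ if $i=\ell$
  \State $(Z,X')\gets\Merge(Z,P,X,2^{i+1})$,\quad $P\gets P\cup X'$
\EndFor
\State Return $S=Z\cup P$
\end{algorithmic}
\end{algorithm}

\subsection{Eviction and Determinant}

We first show that a pool remains useful after it loses a large part of its weight. We write $w(X')$ for the total weight of a subset $X'$ of a list.

\begin{lemma}[Pool or Obstruction]\label{lem:pool}
Let $m=\corank\Pi\ge1$ and $|P|\le Km$. If $\Pool(P,\Pi)$ halts, it reports an obstruction. Otherwise its list $X$ is free over $P$, and its weights are nonincreasing and at most $\rho$. Moreover, for every $X'\subseteq X$ with $w(X')\ge\beta m/8$, the matrix $\Pi+B(X')$ has at most $(1-2^{-17})m$ eigenvalues smaller than $2^{-29}m/d$.
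\end{lemma}

\begin{proof}
We have $D=Q_0\succeq Q_1\succeq\dots\succeq0$. So an element that is eligible at some step was eligible at every earlier step, with at least the same weight. Hence $\rho\ge w_1\ge w_2\ge\cdots$. The list is free over $P$ by Lemma~\ref{lem:free}(b).

Suppose the procedure halts after choosing $t$ elements, and let $Q=Q_t-N/48$. The trace of the inverse is convex, so
\[
\tr Q_s\ \ge\ \tr Q_{s-1}-\tr(Q_{s-1}^2B_{e_s})/\beta\ \ge\ \tr Q_{s-1}-w_s/\beta .
\]
Therefore $\tr Q_t\ge m/2$. The matrices $Q_t$ and $N$ commute, $0\preceq N\preceq2I$, and $\tr N=2m$. Thus $-\frac1{24}I\preceq Q\preceq I$. Using $1+u-v\ge(1+u)(1-v)$ for $u,v\ge0$, we get
\[
\log\det(I+Q)\ \ge\ \log\det(I+Q_t)+\log\det(I-N/48)\ \ge\ \frac{m\log2}{2}-\frac m{12}\ \ge\ \frac m4 .
\]
Put $g(e)=\tr(QB_e)\le\rho$. If $g(e)>0$ and $e$ is free over $P\cup\{e_1,\ldots,e_s\}$, then $e$ was eligible at step $s+1$. In that case $s<t$ and $g(e)\le w_{s+1}$. Lemma~\ref{lem:greedy} gives $\sum_ex_eg(e)\le k(\rho Km+\beta m/2)\le2k\rho Km$ for $x\in\PP$. So $(Q,m)$ is an obstruction.

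Now suppose that $X$ is returned. Then $w(X)\le\beta m/2+\rho\le\beta m$. Let $V=B(X')/\beta$. By eligibility, $\tr(NV)\le48m$, and hence
\begin{equation}\label{eq:traces}
\tr(DVD)\le48m,\qquad \tr V\le48d .
\end{equation}
Build $V$ by adding the elements of $X'$ in order. The elements preceding $e_s$ form a subset of $\{e_1,\ldots,e_{s-1}\}$. Since $\det(I+M)\ge1+\tr M$ for $M\succeq0$, adding $e_s$ raises $\log\det(I+DVD)$ by at least $\log(1+w_s/\beta)\ge w_s/(2\beta)$. Consequently $\log\det(I+DVD)\ge m/16$.

Let $W_1$ be the span of the eigenvectors of $DVD$ with eigenvalue at least $1/32$, and let $p=\dim W_1$. The other eigenvalues contribute at most $m/32$ to $\log\det(I+DVD)$. By $\log(1+u)\le\sqrt u$, the Cauchy--Schwarz inequality and~\eqref{eq:traces}, we have $m/32\le\sqrt{48mp}$. So $p\ge2^{-16}m$.

Let $\theta=96d/p$. Let $W_2$ be the span of the eigenvectors of $\Pi V\Pi$ that lie in the range of $\Pi$ and have eigenvalue at most $\theta$. By~\eqref{eq:traces}, $\dim W_2\ge d-m-p/2$. The spaces $W_1$ and $W_2$ are orthogonal. For $y=u+z$ with $u\in W_1$ and $z\in W_2$,
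\[
\|u\|^2\le32\,u^\top Vu\le64\,y^\top Vy+64\,z^\top Vz\le64\,y^\top Vy+64\theta\|z\|^2 .
\]
Since $\|z\|^2=y^\top\Pi y$ and $V\preceq B(X')$, it follows that $\|y\|^2\le65\theta\,y^\top(\Pi+B(X'))y$. Finally, $65\theta\le2^{29}d/m$, and $W_1\oplus W_2$ has codimension at most $m-p/2\le(1-2^{-17})m$.
\end{proof}

The doubling of the block sizes is used through the following fact.

\begin{observation}\label{obs:blocks}
Let a list with nonincreasing nonnegative weights be cut into consecutive blocks of sizes $s,2s,4s,\ldots$, where the last may be shorter. If we omit at most $2^is/4$ elements from block $i$ for each $i\ge1$, then we omit at most half of the total weight.
\end{observation}

Indeed, block $i-1$ has $2^is/2$ elements, each at least as heavy as any element of block $i$. So the weight omitted from block $i$ is at most half the weight of block $i-1$.

We now bound the losses of the recursion. Define
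\[
\lambda(h)=\begin{cases}\exp\big(L\sqrt{d/h}\big)& h\le d,\\ 1& h>d,\end{cases}
\qquad\qquad
\nu(h)=\exp\big(2^{-20}L\sqrt{d/h}\big).
\]

\begin{lemma}[Eviction]\label{lem:evict}
Let $Z$ be feasible, let $h\ge1$, and let $|P|\le Kh$. Each of the following calls runs in polynomial time. It either reports an obstruction or behaves as stated.
\begin{enumerate}[label=(\alph*)]
\item $\Fill(Z,P,h)$ returns a $P$-successor $Z'$ of $Z$ and a projection $\Pi$ of corank less than $h$, with
\[
B(Z)+64\rho\,\Pi\preceq\lambda(h)B(Z').
\]
\item Let $h\le2d$ be an integer and let the list $X$ be free over $P$. Then $\Merge(Z,P,X,h)$ returns disjoint sets $Z'$ and $X'\subseteq X$ whose union is a $P$-successor of $Z$. The set $X'$ omits at most $2^ibh/4$ elements of the block $X_i$, and
\[
B(Z)\preceq\nu(h)B(Z').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $h>d$, \Fill{} returns $(Z,0)$ and (a) holds. We derive (b) for $h$ from (a) for parameters larger than $Rh$. We then derive (a) for $h\le d$ from (b) for integers in $[h,d]$. The lemma follows by downward induction on $h$. We write $Z^{\mathrm{in}}$ for the input set.

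\medskip\noindent
\emph{Sizes in \Merge.}
Call one pass through the inner loop a \emph{round}. At the start of block $i$ we have $|F|\le64R\,2^ih$, and at its end $|F|\le128R\,2^ih$. Therefore
\[
|P_i|\le(K+2b+64R)\,2^ih\le5b\,2^ih .
\]
In a round, \Fill{} is called with $h'=|Y|/64>R\,2^ih$. Its protected set has size at most
\[
5bh'/R+64h'=(2560k+64)h'\le Kh' .
\]
Its first argument is free over $P_i$, and hence feasible. This holds in the first round by construction, and it persists because \Fill{} returns a $(P_i\cup Y)$-successor. So (a) applies to the call, and Lemma~\ref{lem:thin} applies to the projection it returns.

By Lemma~\ref{lem:free}(c), applied to the feasible set $Z$, the set $Y$ starts with at most $k|P_i|\le40k^2\cdot64R\,2^ih$ elements. Each round shrinks it by a factor of $63/64$. So the number $t$ of rounds in a block satisfies $2^t\le\Gamma$. Also, the parameters $h'$ within a block decrease geometrically, which gives
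\begin{equation}\label{eq:rounds}
\sum_{\text{rounds}}\sqrt{d/h'}\ \le\ \sum_{i\ge0}128\sqrt{\frac{d}{R\,2^ih}}\ \le\ 2^{-21}\sqrt{d/h}.
\end{equation}

\medskip\noindent
\emph{Feasibility in \Merge.}
We claim that $Z,Y,F,X'$ stay pairwise disjoint and that their union stays a $P$-successor of $Z^{\mathrm{in}}$. Fix $P'\subseteq P$ over which $Z^{\mathrm{in}}$ is free; the empty set is always a valid choice. Moving elements between the four sets, or discarding elements, preserves the claim.

Consider a call to \Fill{}, and let $J=Y\cup F\cup X'$. By Lemma~\ref{lem:free}(b), $J$ is free over $P'$ and $Z$ is free over $P'\cup J$. Since $P'\cup J\subseteq P_i\cup Y$, the new $Z$ is also free over $P'\cup J$. So the claim is preserved. At the end of a block, the set added to $X'$ is free over a superset of $P'\cup Z\cup F\cup X'$, and the claim is preserved again.

Let $P^-=P\cup X_0\cup\dots\cup X_{i-1}$. At the end of block $i$, the set $X_i$ is free over $P^-$ and $Z$ is free over $P^-\cup X_i$. By Lemma~\ref{lem:free}(b), $X_i$ is free over $P^-\cup Z$. By Lemma~\ref{lem:free}(c), at most $k|F|\le128kR\,2^ih=2^ibh/4$ of its elements are omitted.

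\medskip\noindent
\emph{Loss in \Merge.}
We follow the matrix $M=B(Z)+B(Y)+B(F)$, which changes only in rounds. If a round replaces $(Z,Y)$ by $(\tilde Z,\tilde Y)$, then Lemma~\ref{lem:thin} and (a) give
\[
B(Z)+B(Y)\ \preceq\ B(Z)+64\rho\,\Pi+2B(\tilde Y)\ \preceq\ \lambda(h')B(\tilde Z)+2B(\tilde Y).
\]
So the old $M$ is at most $2\lambda(h')$ times the new one. A whole block loses a factor of at most $\Gamma\prod\lambda(h')$, where the product is over its rounds.

Call block $i$ \emph{late} if $R\,2^ih\ge d$. In a late block every call to \Fill{} returns $Z$ unchanged and $\Pi=0$. So the elements $Y$ removed from $Z$ are replaced by a subset $Y^*$ with $B(Y)\preceq\Gamma B(Y^*)$. This subset joins $F$ and is never touched again. Hence all late blocks \emph{together} lose a factor of at most $\Gamma$. The number of other blocks is at most $2\sqrt{d/h}-1$, as $h\le 2d$. By~\eqref{eq:rounds}, the logarithm of the total loss is at most
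\[
\big(2\log\Gamma+2^{-21}L\big)\sqrt{d/h}\ \le\ \log\nu(h).
\]
This proves (b), apart from the running time.

\medskip\noindent
\emph{Analysis of \Fill.}
Consider an iteration with corank $m\in[h,d]$. We have $|P|\le Km$, so Lemma~\ref{lem:pool} and (b) apply. In particular, the new set $Z'\cup X'$ is a $P$-successor of $Z$. The weight omitted from the first block of $X$ is at most $\rho bm/4=\beta m/8$. By Observation~\ref{obs:blocks},
\[
w(X')\ \ge\ w(X)/2-\beta m/8\ \ge\ \beta m/8 .
\]
At the start of the iteration, $\Pi\preceq\mu B(Z)$. Hence
\[
\Pi+B(X')\preceq\mu\,\nu(m)\,B(Z'\cup X').
\]
By Lemma~\ref{lem:pool}, the doubling step multiplies $\mu$ by at most $\kappa(m):=2^{30}(d/m)\nu(m)$. We also have $B(Z)\preceq\kappa(m)B(Z'\cup X')$.

The coranks of successive iterations decrease by a factor of $1-2^{-17}$ and are at least $h$. Therefore
\begin{equation}\label{eq:iterations}
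\sum_{\text{iterations}}\sqrt{d/m}\ \le\ 2^{18}\sqrt{d/h}.
\end{equation}
At the end, $B(Z^{\mathrm{in}})+64\rho\,\Pi\preceq65\rho\prod_m\kappa(m)\cdot B(Z)$. Since $\log\kappa(m)\le(22+2^{-20}L)\sqrt{d/m}$, the logarithm of this factor is at most
\[
\log(65\rho)+\big(22\cdot2^{18}+L/4\big)\sqrt{d/h}\ \le\ L\sqrt{d/h}.
\]
This proves (a), apart from the running time.

\medskip\noindent
\emph{Running time.}
Say that a call to \Fill{} is nontrivial if its parameter is at most $d$. We claim that a nontrivial call with parameter $h$ contains at most $2\sqrt{d/h}$ nontrivial calls, counting itself. By induction, \eqref{eq:rounds} and~\eqref{eq:iterations}, their number is at most $1+2\cdot2^{18}\cdot2^{-21}\sqrt{d/h}\le2\sqrt{d/h}$. Apart from its nontrivial subcalls, a call to \Fill{} makes at most $d$ iterations. A call to \Merge{} has at most $|U|$ blocks, each with at most $|U|$ rounds. The number of doublings in an iteration is $O(\log\kappa(m))$. So the total work is polynomial.
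\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Run Algorithm~\ref{alg:round} and suppose that no obstruction is reported. At the start of iteration $i$ we have $P\subseteq T_0\cup\dots\cup T_i$. So $|P|\le2^{i+1}b=K2^i$, and the list $X$ is free over $P$. By Lemmas~\ref{lem:evict} and~\ref{lem:free}(b), $Z$ remains free over $P$ throughout. Since $P\subseteq T$ is feasible, so is $S=Z\cup P$.

The final set $P$ contains $T_0$ and omits at most $2^ib/4$ elements of each later block $T_i$. Observation~\ref{obs:blocks} gives $w(P)\ge\sigma/2$. Omitting earlier elements only increases the gain of a later one, so
\begin{equation}\label{eq:surplus}
\log\det(I+\hat A(S))\ \ge\ \log\det(I+\hat A(P))\ \ge\ \sigma/2 .
\end{equation}

Just after the call to \Fill{} in iteration $i$, we have $\Pi_i\preceq\lambda(2^i)B(Z)$. Including the losses of all later calls, the final set $Z$ satisfies $\Pi_i\preceq e^{a_i}B(Z)$, where
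\[
a_i=\sum_{i'=i}^{\ell}\big(\log\lambda(2^{i'})+\log\nu(2^{i'+1})\big)\le7L\sqrt{d/2^i}.
\]
Let $\xi_1\le\dots\le\xi_d$ be the eigenvalues of $\hat A(S)\succeq B(Z)$. Given $j$, choose $i$ with $2^i\le j<2^{i+1}$. Then $\corank\Pi_i<j$, and so $\xi_j\ge e^{-a_i}\ge\exp(-10L\sqrt{d/j})$. It follows that
\[
\sum_{j=1}^d\log(1+1/\xi_j)\ \le\ d\log2+10L\sum_{j=1}^d\sqrt{d/j}\ \le\ 21Ld .
\]
Together with~\eqref{eq:surplus}, this yields
\[
\log\det A(S)-\log\det H=\sum_j\log(1+\xi_j)-\sum_j\log(1+1/\xi_j)\ \ge\ \sigma/2-21Ld. \qedhere
\]
\end{proof}

\section{Update Step for the Target}\label{sec:update}

We maintain a target $H$ and a number $\omega\ge0$ such that
\begin{equation}\label{eq:dual}
\sum_e x_e\,g_H(e)\le\omega\qquad\text{for all }x\in\PP .
\end{equation}
Let $C=64k\rho K=O(k^2\rho)$, and define the potential
\[
\Phi=\log\det H+4\omega/C .
\]
Whenever $Cx\in\PP$, the definition of $\val$ gives
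\begin{equation}\label{eq:weak}
\val(x)\ \le\ \log\det H+\omega/C\ \le\ \Phi .
\end{equation}

\begin{algorithm}[H]
\caption{The main algorithm}\label{alg:main}
\begin{algorithmic}
\State $\tau\gets1+\tr A(U)$,\quad $H\gets\tau I$,\quad $\omega\gets1$
\For{$\lceil16(d\log\tau+\Theta+2)\rceil$ iterations}
  \State Round $H$ up by a factor of at most $1+\frac1{16d}$ \Comment{see Appendix~\ref{sec:bits}}
  \State Compute the greedy list $T$, and an integer $s$ with $\sigma\le s\le\sigma+2$
  \If{$4\omega/C>2s+1$}
     \State $H\gets H+A(T)$,\quad $\omega\gets ks$
  \ElsIf{Algorithm~\ref{alg:round} reports an obstruction $(Q,m)$}
     \State $H\gets\big(G(I+Q)G^\top\big)^{-1}$,\quad $\omega\gets\omega+2k\rho Km$
  \Else
     \State Return the set $S$ found by Algorithm~\ref{alg:round}
  \EndIf
\EndFor
\State Return $\emptyset$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:descent}
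Algorithm~\ref{alg:main} maintains~\eqref{eq:dual}. Each iteration that does not return decreases $\Phi$ by at least $1/16$.
\end{lemma}

\begin{proof}
Initially $g_H(e)\le\tr(A_e)/\tau$, so~\eqref{eq:dual} holds. Rounding replaces $H$ by a matrix between $H$ and $(1+\frac1{16d})H$. This preserves~\eqref{eq:dual} and raises $\Phi$ by at most $1/16$. It remains to show that each of the two updates preserves~\eqref{eq:dual} and lowers $\Phi$ by at least $1/8$. Let $H'$ be the new target.

In the first update, let $T=(e_1,\ldots,e_t)$ have weights $w_1,\ldots,w_t$. No element is free over $T$. If $e$ is free over $\{e_1,\ldots,e_i\}$ with $i<t$, then $g_{H'}(e)\le w_{i+1}$ by the greedy choice. Lemma~\ref{lem:greedy}, with $P=\emptyset$ and $w_0$ large, gives $\sum_ex_eg_{H'}(e)\le k\sigma\le ks$ for $x\in\PP$. The change in $\Phi$ is at most $\sigma+4ks/C-(2s+1)\le-1$.

In the second update, $I+(I+Q)\hat A_e=(I+QB_e)(I+\hat A_e)$. Hence
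\[
g_{H'}(e)=g_H(e)+\log\det(I+QB_e)\ \le\ g_H(e)+\tr(QB_e),
\]
and~\eqref{eq:dual} is preserved by the definition of an obstruction. The change in $\Phi$ is
\[
-\log\det(I+Q)+8k\rho Km/C\ \le\ -m/4+m/8\ \le\ -1/8. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Cx\in\PP$ and $\val(x)\ge-\Theta$. Initially $\Phi\le d\log\tau+1$, and by~\eqref{eq:weak} we always have $\Phi\ge-\Theta$. By Lemma~\ref{lem:descent}, the algorithm returns from inside the loop. At that moment $\omega/C\le(2s+1)/4\le\sigma/2+5/4$. Theorem~\ref{thm:fixed} and~\eqref{eq:weak} give
\begin{equation}\label{eq:final}
\log\det A(S)\ \ge\ \log\det H+\sigma/2-21Ld\ \ge\ \val(x)-22Ld .
\end{equation}
The number of iterations is polynomial, and Appendix~\ref{sec:bits} bounds the sizes of the numbers.
\end{proof}

To deduce the other two theorems we need three properties of the relaxation. They are proved in Appendix~\ref{sec:omitted}.

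\begin{lemma}\label{lem:val}
The function $\val$ satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If a random set $O$ has marginals $x$, then $\val(x)\ge\EE\log\det A(O)$.
\item For $t\ge1$ we have $\val(tx)\ge\val(x)+d\log t$.
\item If $A_e\preceq A(O)/C$ for all $e\in O$, then $\val(\mathbf 1_O/C)\ge\log\det A(O)-d\log C$.
\end{enumerate}
\end{lemma}

Let $q$ be a common denominator of the input entries. Every nonzero $\det A(O)$ is at least $q^{-d}$. In both proofs below we take $\Theta=d\log(qC)$, and we assume that the benchmark determinant is always nonzero, since otherwise there is nothing to prove.

\begin{proof}[Proof of Theorem~\ref{thm:feasible}]
Let $S$ be the output of Algorithm~\ref{alg:main}. If $Cx\in\PP$, then~\eqref{eq:final} and Lemma~\ref{lem:val}(a) give the second claim of (a). For the first claim, let $\alpha=Ce^{22L}=(2k\rho)^{O(1)}$ and apply~\eqref{eq:final} to $e^{22L}x$. By Lemma~\ref{lem:val}(b), the scaling gains $22Ld$, which cancels the loss. For (b), apply~\eqref{eq:final} to $\mathbf 1_O/C$ and use Lemma~\ref{lem:val}(c).
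\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bicriteria}]
Replace each element by $C$ parallel copies with the same matrix. Then replace each matroid by its $C$-fold union, whose independent sets are the unions of $C$ independent sets. This is a matroid, and its independence oracle is given by the matroid partition algorithm~\cite[Chapter 42]{Sch03}. We obtain a new $k$-matchoid.

Let $O$ be optimal for the original instance, and let $x$ equal $1/C$ on each copy of each element of $O$. Then $Cx$ is the indicator vector of a feasible set of the new instance. Also, $x$ is the marginal vector of the set that contains one random copy of each element of $O$. By Lemma~\ref{lem:val}(a) and~\eqref{eq:final}, Algorithm~\ref{alg:main} finds a feasible set $S'$ of the new instance with $\det A(S')\ge e^{-22Ld}\det A(O)$.

Let $S$ be the set of original elements that have a copy in $S'$. Each $S\cap U_j$ is a union of $C$ independent sets of $\M_j$, and $A(S)\succeq A(S')/C$. Hence $\det A(S)\ge(Ce^{22L})^{-d}\det A(O)$.
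\end{proof}

\begin{remark}
For $\rho=1$ we can return exactly $d$ vectors and compete with the best feasible set of $d$ vectors, which is the volume problem studied in~\cite{BLPST22}. Add a uniform matroid of rank $d$ and apply Theorem~\ref{thm:bicriteria}, so that $|S|=O(k^2d)$. By the Cauchy--Binet formula, $\sum_{e\in S}\det A(S\setminus\{e\})=(|S|-d)\det A(S)$. Deleting elements greedily down to size $d$ therefore loses a further factor of at most $\binom{|S|}{d}=(2k)^{O(d)}$.
\end{remark}

\appendix

\section{Omitted Proofs}\label{sec:omitted}

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Let $y=|Y|$ and $W=B(Y)+64\rho\,\Pi$. Working on the range of $W$, put $M_f=W^{-1/2}B_fW^{-1/2}$ and $\Sigma=\sum_{f\in Y}M_f\preceq I$.

We first show that $\tr\Sigma\le y/32$. Write $B(Y)=VV^\top$, so that $\tr\Sigma=\tr(V^\top W^+V)$ and $V^\top W^+V\preceq I$. The vectors $c$ with $\Pi Vc=Vc$ form a subspace of codimension at most $y/64$. For such $c$,
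\[
c^\top V^\top W^+Vc=\max_z\big(2z^\top Vc-z^\top Wz\big)\le\max_z\big(2(\Pi z)^\top Vc-64\rho\|\Pi z\|^2\big)=\frac{\|Vc\|^2}{64\rho}.
\]
Hence $\tr\Sigma\le y/64+\tr B(Y)/(64\rho)\le y/32$.

We now select $\lfloor y/32\rfloor\ge y/64$ elements, one at a time. Let $M$ be the sum of the selected matrices $M_f$. We maintain a number $u$ with
\[
M\prec uI,\qquad \phi_u(M):=\tr\big(\Sigma(uI-M)^{-1}\big)\le y/8 .
\]
This holds initially with $u=1/4$. In one step, let $u'=u+8/y$ and $\Lambda=(u'I-M)^{-1}$. Then
\begin{equation}\label{eq:shift}
\phi_u(M)-\phi_{u'}(M)\ \ge\ \frac8y\tr(\Sigma\Lambda^2).
\end{equation}
Moreover,
\[
\sum_{f\in Y}\tr(\Lambda M_f)=\phi_{u'}(M)\le\frac y8,
\qquad
\sum_{f\in Y}\tr(\Sigma\Lambda M_f\Lambda)=\tr(\Sigma\Lambda\Sigma\Lambda)\le\tr(\Sigma\Lambda^2).
\]
By Markov's inequality, at least $y/2$ elements satisfy both $\tr(\Lambda M_f)\le\frac12$ and $\tr(\Sigma\Lambda M_f\Lambda)\le\frac4y\tr(\Sigma\Lambda^2)$. Select one of them that has not been selected before. Since $\Lambda^{1/2}M_f\Lambda^{1/2}\preceq\frac12I$, we have $M+M_f\prec u'I$ and
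\[
(u'I-M-M_f)^{-1}\preceq\Lambda+2\Lambda M_f\Lambda .
\]
By~\eqref{eq:shift}, $\phi_{u'}(M+M_f)\le\phi_u(M)$, so the invariant holds with $u'$.

At the end $u\le1/2$. Let $Y'$ be the set of elements not selected. Then $B(Y)-B(Y')\preceq W/2$, which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
A set $X$ is free over $P$ exactly when it is disjoint from $P$ and each $X\cap U_j$ is independent in the contraction $\M_j/(P\cap U_j)$. Here we use that each element lies in some $U_j$. Parts (a) and (b) follow from the basic properties of contraction.

For (c), let $X'$ be the maximal subset. Let $E_j$ consist of the elements of $(X\setminus X')\cap U_j$ that are spanned in $\M_j$ by $(P\cup Y\cup X')\cap U_j$. By maximality, the sets $E_j$ cover $X\setminus X'$. Since $X$ is free over $P$,
\[
r_j(P)+|X'\cap U_j|+|E_j|=r_j(P\cup X'\cup E_j)\le r_j(P\cup Y\cup X')\le r_j(P)+|Y\cap U_j|+|X'\cap U_j| .
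\]
Hence $|X\setminus X'|\le\sum_j|Y\cap U_j|\le k|Y|$.

For (d), an element that is not free over $P$ lies in the span of $P\cap U_j$ in $\M_j$ for some $j$. That span has $x$-value at most $|P\cap U_j|$. Now sum over $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
If $w_{s+1}\le z<w_s$, then no element with $g(e)>z$ is free over $P\cup\{e_1,\ldots,e_s\}$. By Lemma~\ref{lem:free}(d),
\[
\sum_ex_eg(e)\le\int_0^{w_0}x(\{e:g(e)>z\})\,dz\le k\sum_{s=0}^t(w_s-w_{s+1})(|P|+s)=k\Big(w_0|P|+\sum_{s=1}^tw_s\Big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:val}]
(a) Since $g_H(e)$ decreases as $H$ grows, for every $H\succ0$ we have
\[
\log\det A(O)\le\log\det(H+A(O))\le\log\det H+\sum_{e\in O}g_H(e).
\]
Take the expectation, and then the infimum over $H$.

(b) For $t\ge1$ and $z\ge0$ we have $t\log(1+z/t)\ge\log(1+z)$. Applied to the eigenvalues of $H^{-1}A_e$, this gives $t\,g_{tH}(e)\ge g_H(e)$. Now substitute $tH$ for $H$ in the definition of $\val(tx)$.

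(c) We may assume that $A(O)$ is nonsingular. A change of basis shifts both sides equally, so we may also assume that $A(O)=CI$. For $e\in O$, write $A_e=V_eV_e^\top$, where $\|V_e\|\le1$. Fix $H\succ0$. For $\|y\|\le1$, concavity of $z\mapsto\log(1+z)$ gives
\[
\log(1+y^\top H^{-1}y)\ \ge\ y^\top\log(I+H^{-1})\,y .
\]
Sum this over $y=V_eu$, where $u$ runs through an orthonormal eigenbasis of $V_e^\top H^{-1}V_e$. We obtain $g_H(e)\ge\tr(A_e\log(I+H^{-1}))$. Therefore
\[
\log\det H+\frac1C\sum_{e\in O}g_H(e)\ \ge\ \log\det(H+I)\ \ge\ 0\ =\ \log\det A(O)-d\log C. \qedhere
\]
\end{proof}

\section{Rational Arithmetic}\label{sec:bits}

We check that the algorithm can be run exactly on numbers of polynomial length.

\paragraph{Rounding the target.}
One iteration of Algorithm~\ref{alg:main} multiplies the smallest eigenvalue of $H$ by at least $1/2$. It replaces the largest eigenvalue $\xi$ by at most $3(\xi+\tau)$. So the logarithms of all eigenvalues of $H$ remain polynomially bounded. A Cholesky factorization computed to a fixed polynomial precision therefore gives a rational matrix $G$ with
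\[
H\preceq(GG^\top)^{-1}\preceq\Big(1+\frac1{16d}\Big)H .
\]
The rounding step replaces $H$ by $(GG^\top)^{-1}$. The matrices $\hat A_e$ and $B_e$ are then rational, and their lengths are bounded by one polynomial in all iterations. The greedy list requires only comparisons of determinants. The integer $s$ requires only a coarse approximation of $\sigma$, and the number of iterations may be replaced by any polynomial upper bound.

\paragraph{Projections.}
Let $M\succeq0$ be rational, with $r$ eigenvalues that are at least $1$. If $r=0$, take $\proj(M)=0$. Otherwise, diagonalize $M-I$ by congruence, using symmetric Gaussian elimination. This gives a rational $d\times r$ matrix $V$ of rank $r$ with $V^\top(M-I)V\succeq0$. Put
\[
M'=MV(V^\top MV)^{-1}V^\top M .
\]
Then $0\preceq M'\preceq M$, the rank of $M'$ is $r$, and $V^\top M'V=V^\top MV\succeq V^\top V$. So all $r$ nonzero eigenvalues of $M'$ are at least $1$. The orthogonal projection onto the range of $MV$ is thus a valid rational choice for $\proj(M)$.

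\paragraph{The recursive procedures.}
In \Fill{}, $\mu$ is a power of two with $\log\mu=O(L\sqrt d)$, and $\Pi$ is computed afresh from $\mu B(Z)$. In \Thin{}, let $J$ be the set selected so far and let $E=(u'W-B(J))^+$. The three traces in the selection rule equal $\tr(EB_f)$, $\tr(B(Y)EB_fE)$ and $\tr(B(Y)EWE)$, so no square roots are needed. Every matrix used in \Pool{} and \Thin{} is obtained by a constant number of rational matrix operations from $\Pi$ and from sums of the $B_e$. Hence the lengths of the numbers do not accumulate along the recursion.

\end{document}
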